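\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A sharp bound on the number of periodic attractors\\ of perturbed one dimensional maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{mytheorem}{Theorem}
\newtheorem{mycorollary}[mytheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Or}{\mathcal O}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be an interval or circle map whose critical points have total
multiplicity $m$. We show that a $C^{2m+1}$ small perturbation of $f$, other
than a circle diffeomorphism, has at most $m$ non-repelling periodic orbits
away from those of $f$, and at most $2m$ such orbits with multiplier of
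modulus at most $1+\rho$. Both bounds are attained. This settles a conjecture
of Kozlovski: it holds in $C^{2m+1}$, and it fails in $C^3$.
\end{abstract}

\section{Introduction}

Let $\Nc$ be a compact interval or a circle and let $f:\Nc\to\Nc$ be a $C^r$
map. A critical point $c$ is \emph{non-flat of order} $\ell\le r$ if
$D^\ell f(c)$ is the first derivative which does not vanish at $c$. Its
\emph{multiplicity} is $\ell-1$. A periodic orbit is \emph{non-repelling} if
its multiplier has modulus at most $1$, and \emph{neutral} if the modulus is
$1$. The \emph{orientation preserving period} of a periodic point $p$ is the
least $n\ge1$ with $f^n(p)=p$ and $Df^n(p)\ge0$. A closed interval, possibly a
point, is \emph{periodic} if some iterate maps it bijectively onto itself.
Periodic orbits which meet a common periodic interval belong to the same
\emph{pack}.

For a single $C^2$ map with non-flat critical points, Martens, de Melo and van
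Strien \cite{MMS} proved that the non-repelling orbits have bounded periods.
Kozlovski \cite{K13} studied all maps near a given one. His main theorem says
that a $C^\infty$ map $f$ with non-flat critical points has a $C^\infty$
neighbourhood, and constants $M,\rho>0$, such that every map in the
neighbourhood has at most $M$ packs containing an orbit with multiplier of
modulus at most $1+\rho$. The constant $M$ comes from distortion estimates and
is not explicit. The number of orbits in a pack is not controlled, so the
theorem gives no bound on the number of attractors.

Such a bound is obtained in \cite{K13} when all critical points are quadratic
and $f$ has no neutral orbits. For critical points of any order it is
Conjecture~1 of that paper: if $f$ is $C^3$, with non-flat critical points and
no neutral orbits, then a $C^3$ close map has no more attractors than the
number of attractors of $f$ plus the total multiplicity of its critical
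points. We know of no later progress on this question.

Our main result gives the best possible constants, and it counts orbits as
well as packs.

\begin{mytheorem}\label{thr:main}
Let $f\in C^r(\Nc)$ have non-flat critical points of total multiplicity $m$,
where $r\ge\max(3,2m+1)$. Let $V$ be an open set containing all non-repelling
periodic points of $f$. Then there are a neighbourhood $\Fc\subset C^r(\Nc)$
of $f$ and $\rho>0$ with the following property. If $g\in\Fc$ is not a circle
diffeomorphism, then among the periodic orbits of $g$ disjoint from $V$
\begin{itemize}
\item at most $m$ are non-repelling;
\item at most $2m$ have multiplier of modulus at most $1+\rho$, and these
belong to at most $m$ packs.
\end{itemize}
\end{mytheorem}

\begin{mycorollary}\label{cor}
Let $f$ be as in Theorem~\ref{thr:main}. Suppose that $f$ has no neutral
orbits and is not a circle homeomorphism without periodic points. If $f$ has
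$A$ attracting orbits, then every map $C^r$ close to $f$ has at most $A+m$
non-repelling orbits.
\end{mycorollary}

The exceptions are needed. An irrational rotation has $A=m=0$, but it can be
perturbed to a rational rotation, and then to a diffeomorphism with infinitely
many attractors. Neutral orbits of $f$ can also generate infinitely many
attractors, as explained in \cite{K13}. Thus orbits which come close to a
neutral orbit of $f$ cannot be included in Theorem~\ref{thr:main}, and for them
we add nothing to the bound on packs in \cite{K13}.

The next theorem concerns the constants and the smoothness.

\begin{mytheorem}\label{thr:ex}
For every $m\ge1$ there is a $C^\infty$ map $f$, not a homeomorphism, with a
single critical point, of multiplicity $m$, and with all periodic orbits
repelling, such that the following holds.
\begin{itemize}
\item[(a)] For any $\rho>0$ there are maps arbitrarily $C^\infty$ close to $f$
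with $m$ different packs, each containing an attracting orbit and an orbit
with multiplier in $(1,1+\rho)$.
\item[(b)] If $m$ is not divisible by $4$, there are $C^\infty$ maps
arbitrarily $C^{2m}$ close to $f$ with infinitely many attracting orbits.
\end{itemize}
\end{mytheorem}

In particular, for one cubic critical point the conjecture is false in $C^3$
and $C^4$ and true in $C^5$. We do not know whether $2m+1$ is the optimal
smoothness when $4$ divides $m$.

\section{Idea of the proof and discussion}

For quadratic critical points the count rests on Singer's argument \cite{Si}
and on the negative Schwarzian derivative of first entry maps \cite{K00}. A
degenerate critical point can split into non-real ones, and then the
Schwarzian derivative takes large positive values. In \cite{K13} the non-real
critical points are represented by real ``critical intervals''. We keep them as
points in the plane and iterate them by a non-holomorphic extension $G$ of $g$.

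Suppose that $g_k\to f$ and that $g_k$ has an orbit whose multiplier is, in the
limit, at most $1$ in modulus. The rescaled return maps converge to a
holomorphic germ $R$ with a non-repelling fixed point. There are three steps.
First, $R$ is not the identity. This is the step which fails for circle
diffeomorphisms. Second, the attracting basin of $R$, or each of its attracting
petals, captures one of the $m$ critical values. Third, different orbits
capture different critical values, even if their scales are incomparable,
unless they bifurcate from the same fixed point of $R$. The number of orbits
which bifurcate in this way is bounded in terms of the number of petals. There
can be as many as $2m$ petals, which accounts for the smoothness $2m+1$.

The first two steps use one estimate. The intervals along the orbit have
bounded intersection multiplicity, so the angles under which they are seen from
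a critical value have a bounded sum. The damage that this critical value does
to an inverse branch is quadratic in the angle.

Several ingredients are borrowed. The choice of a base point where the orbit is
most crowded comes from \cite{MMS}. The reduction to polynomials and the use of
the formula for their Schwarzian derivative follow \cite{K13}. The second step
adapts Fatou's classical argument, see \cite{Mi}. Slit planes and viewing
angles are Sullivan's tools, see \cite{dMvS}. Almost holomorphic extensions of
smooth maps were used in \cite{GSS}, and the closeness of inverse branches to
Pick functions was studied in \cite{KS}.

\section{Holomorphic models along a periodic orbit}\label{sec:model}

In Sections \ref{sec:model}--\ref{sec:proof} we take $r=\max(3,2m+1)$ and a
sequence $g=g_k\to f$ in $C^r$, none of whose terms is a circle diffeomorphism.
We omit the index $k$ and pass to subsequences freely. The symbols $o$, $O$ and
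$\asymp$ refer to $k\to\infty$ and are uniform in all time indices. We write
$D(z,t)$ for a disc and $\D=D(0,1)$.

On the circle we compute in local coordinates. If $\Nc$ is an interval, we
extend $f$, without new critical points, to a map of a larger interval into its
interior, and we extend the $g_k$ so that they still converge to $f$. Only
orbits in $\Nc$ will be counted.

The following lemma is proved in the Appendix.

\begin{lemma}\label{lm:nf}
Let $c$ be a critical point of $f$ of order $\ell$. On a fixed neighbourhood of
a closed interval $J$ around $c$ we have $g=P\circ\phi$, where the $P$ are
convergent real polynomials of degree at most $2\ell-1$ and the $\phi$ converge
in $C^2$ to a diffeomorphism. In a fixed complex neighbourhood of $\phi(J)$ the
polynomial $P$ has exactly $\ell-1$ critical points, counted with multiplicity,
and they converge to $\lim\phi(c)$.
\end{lemma}

We call the images of these critical points under $P$ the \emph{marked values}
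of $g$, and we label them by $1,\dots,m$. Take the intervals $J$ disjoint. To a
point $x\in J$ attach the pair $(P,\phi)$, and to any other point attach
$(P,\phi)=(\id,g)$. Using the pair attached to $x$, extend $g$ by
$$
G(x+iy)=P\bigl(\phi(x)+iy\phi'(x)-\tfrac12y^2\phi''(x)\bigr).
$$
The map $G$ need not be continuous. What matters is that $G$ and the marked
values do not depend on any periodic orbit.

\begin{lemma}\label{lm:three}
Let $\Or$ be an orbit of $g$ of orientation preserving period $n$.
\begin{itemize}
\item[(a)] No interval containing three points of $\Or$ is mapped
diffeomorphically by $g^n$.
\item[(b)] Let $p\in\Or$ and let $y$ have orientation preserving period $n'$.
If $g^{n+2n'}$ is a diffeomorphism on $[y,p]$, then $n'=n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise there are three consecutive points of $\Or$ whose hull $I$ is
mapped diffeomorphically onto itself by $g^n$. Every iterate $g^t$ is then a
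diffeomorphism on $I$ and maps $I\cap\Or$ onto $g^t(I)\cap\Or$. So every point
of $\Or$ has a neighbour in $\Or$ on each side, and $g$ maps the two adjacent
gaps diffeomorphically onto two adjacent gaps. This is possible only for a
circle diffeomorphism.

(b) The map $g^{n'}$ fixes $y$ and preserves orientation, so the sequence
$p,g^{n'}(p),g^{2n'}(p)$ is monotone. It lies in the largest of the intervals
$g^{in'}[y,p]$, $i=0,1,2$, and $g^n$ is a diffeomorphism on that interval. By
(a), $g^{n'}(p)=p$, so $n$ divides $n'$. Now all iterates of $g$ are
diffeomorphisms on $[y,p]$. The sequence $g^{in}(y)$ is monotone and periodic,
hence constant, and $n'$ divides $n$.
\end{proof}

Call a sequence $\Or=\Or_k$ of periodic orbits of $g_k$ \emph{admissible} if
they are disjoint from $V$ and the moduli of their multipliers have upper limit
at most $1$. Their periods tend to infinity, since otherwise they would
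accumulate on a non-repelling orbit of $f$. Until Section~\ref{sec:proof} we
fix an admissible sequence with non-zero multipliers. Its orientation
preserving period is denoted by $n$.

Let $\gamma$ be the least length of an interval containing three points of
$\Or$, and let $p\in\Or$ belong to such a shortest interval. Then $\gamma\to0$.
Put $p_j=g^j(p)$. Let $U$ be the largest open interval with
$p\in U\subset(p-\sqrt\gamma,p+\sqrt\gamma)$ which contains no point of $\Or$
at distance more than $2\gamma$ from $p$. Let $U_n=U$, and for $0\le j<n$ let
$U_j$ be the component of $g^{-1}(U_{j+1})$ containing $p_j$.

\begin{lemma}\label{lm:chain}
The intersection multiplicity of $U_0,\dots,U_n$ is bounded by an absolute
constant $N$, and $\max_j|U_j|\to0$.
\end{lemma}

\begin{proof}
The interval $U$ contains at most ten points of $\Or$, hence so does each
$U_j$. If $x\in U_j$, then $p_j$ is among the ten points of $\Or$ nearest to
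$x$ on one side. Each point of $\Or$ occurs at most three times among
$p_0,\dots,p_n$. This gives $N$.

Suppose that $U_j$, where $j=j_k$, converges to a non-degenerate interval with
interior $I$, and that $p_j\to y\in\bar I$. Since $|U|\to0$ and $f$ is constant
on no interval, $n-j\to\infty$. The bound on the multiplicity gives
$\sum_t|f^t(I)|<\infty$. By the Contraction Principle, $I$ is either contained
in a wandering interval or attracted to a periodic orbit, and a $C^2$ map with
non-flat critical points has no wandering intervals \cite[Chapter IV]{dMvS}.
So $\bar I$ is attracted to a periodic orbit, which lies in $\Nc$ and is
non-repelling. Then $f^t(y)\in V$ for some $t$, and $\Or$ meets $V$ for large
$k$, a contradiction.
\end{proof}

Let $(P_j,\phi_j)$ be the pair attached to $p_j$. Let $M_j$ be the real
M\"obius map which agrees with $\phi_j$ at $p_j$ and at the ends of $U_j$, and
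put $F_j=P_j\circ M_j$. Then $U_j$ is also a component of
$F_j^{-1}(U_{j+1})\cap\R$. Let $s$ be the largest number in $(0,2\gamma]$ for
which there are holomorphic maps $h_0,\dots,h_n$ on $\D$ with
$$
h_n(w)=p+sw,\qquad F_j\circ h_j=h_{j+1},\qquad h_j(0)=p_j .
$$
These maps are univalent. Put $\zeta_j=M_j\circ h_j$ and $s_j=|h_j'(0)|$. They
send $(-1,1)$ into $U_j$, so $s_j=O(|U_j|)$ by Koebe's theorem.

We claim that for every fixed $K$
\begin{equation}\label{eq:err}
|G-F_j|\le o(|U_j|)\,s_{j+1}\quad\text{on } D(p_j,Ks_j).
\end{equation}
Indeed, $(z-p_j)/(M_j(z)-M_j(p_j))$ is the affine function which interpolates
the $C^1$ function $(x-p_j)/(\phi_j(x)-\phi_j(p_j))$ at the ends of $U_j$. The
second derivatives of the $\phi_j$ are equicontinuous. Hence the pole of $M_j$
stays away from $p_j$, and for $|z-p_j|=O(|U_j|)$ the map $M_j$ differs from
the quadratic Taylor polynomial of $\phi_j$ at $p_j$ by $o(|U_j|)|z-p_j|$. The
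same holds for the argument of $P$ in the definition of $G$. Next, $\zeta_j(\D)$
contains a disc of radius $\asymp s_j$ about $\phi_j(p_j)$ free of critical
points of $P_j$. As the degree is bounded, $|P_j'|=O(s_{j+1}/s_j)$ at distance
$O(s_j)$ from $\phi_j(p_j)$. This proves (\ref{eq:err}). Near the ends of an
interval $J$ it does not matter which of the two formulas defines $G$: there
$|Dg|\asymp1$, and both agree with the quadratic Taylor polynomial of $g$ at
$p_j$ up to $o(|z-p_j|^2)$.

\begin{lemma}\label{lm:shadow}
Let $i=i_k$. Suppose that on each compact subset of a domain $\Omega$ the maps
$h_j$, $i\le j\le n$, have univalent continuations for large $k$, with
$|h_j-p_j|=O(s_j)$ and $|h_j'|\asymp s_j$. Then
$$
h_j^{-1}\circ G^{j-i}\circ h_i\to\id
$$
locally uniformly in $\Omega$, uniformly in $j$. If the $h_j$ are real on
$\Omega\cap\R$, the convergence is $C^r$ on compact subsets of $\Omega\cap\R$.
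\end{lemma}

\begin{proof}
By (\ref{eq:err}), the map $h_{j+1}^{-1}\circ G\circ h_j$ moves points by
$o(|U_j|)$, and $\sum|U_j|=O(1)$. This proves the first assertion.

For the second, take $x$ in a compact subset of $\Omega\cap\R$. Let $T_j$ be
the Taylor polynomial of $g$ of degree $r$ at $g^{j-i}(h_i(x))$. The critical
points of $P_j$ are at distance at least a constant times $s_j$ from
$\phi_j(p_j)$, and those of $f$ have order at most $r-1$. Hence
$s_j^{r-1}=O(s_{j+1})$. So at real points of $D(p_j,Ks_j)$ we have
$|T_j-g|=o(s_j^r)=o(|U_j|)s_{j+1}$, and by (\ref{eq:err}) the same bound holds
for $|T_j-F_j|$. After multiplication by a power of the denominator of $M_j$,
the function $T_j-F_j$ is a polynomial of bounded degree. The bound therefore
extends to the whole disc. As before,
$h_j^{-1}\circ T_{j-1}\circ\dots\circ T_i\circ h_i\to\id$ on a disc of fixed
radius about $x$. This holomorphic map has the same $r$-jet at $x$ as
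$h_j^{-1}\circ g^{j-i}\circ h_i$, and Cauchy's estimates finish the proof.
\end{proof}

By Koebe's theorem the lemma applies to $\Omega=\D$. Let
$\lambda=\lim Dg^n(p)\in[0,1]$. Since $M_j'(p_j)/\phi_j'(p_j)=1+o(|U_j|)$, we
have $s/s_0\to\lambda$. The maps $(h_0-p)/s_0$ converge to a univalent map
$\chi$ with $\chi'(0)=1$. Therefore
$$
\tilde G:=h_n^{-1}\circ G^n\circ h_n\ \longrightarrow\ R,\qquad
R(w)=\chi^{-1}(\lambda w),
$$
uniformly near $0$, and in $C^r$ on a real neighbourhood of $0$. If
$\lambda=0$, then $\tilde G\to0$ on compact subsets of $\C$. If $\lambda>0$,
then $R$ is the inverse of $h=\lim h_n^{-1}\circ h_0$.

\section{Complex pullback estimates}\label{sec:pull}

For an open interval $I$ put $\C_I=(\C\setminus\R)\cup I$, and let
$\omega(z,I)\in[0,\pi]$ be the angle under which $I$ is seen from $z$. On
$\C_I$ this is the minimum of two positive harmonic functions. So Harnack's
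inequality gives, for holomorphic $H:\D\to\C_I$,
\begin{equation}\label{eq:harnack}
\omega(H(u),I)\ge\delta(u)\,\omega(H(0),I),\qquad
\delta(u)=\frac{1-|u|}{1+|u|}.
\end{equation}
If intervals $I_j$ have intersection multiplicity at most $N$, then
\begin{equation}\label{eq:sum}
\sum_j\omega(z,I_j)\le\pi N\quad\text{for every }z.
\end{equation}

Let $W$ be a bounded simply connected domain with a base point $\xi$ at which
the $h_j$ are defined. Call $W$ \emph{suitable} in either of two cases:
\begin{itemize}
\item $W$ is disjoint from $\R$;
\item $W$ is symmetric in $\R$, $h_n(W\cap\R)\subset U$, the point $\xi$ is
real, and $h_j(\xi)\in U_j$ for all $j$.
\end{itemize}
Suppose that $h_{j+1}:W\to\C_{U_{j+1}}$ is univalent and that its lift
$\zeta_j$ through $P_j$ continues to a suitable $W$. In the first case
$\zeta_j$ omits $\R$. In the second it is symmetric and injective, so it is
real only on the interval $W\cap\R$, which it maps into $\phi_j(U_j)$. In both
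cases $h_j=M_j^{-1}\circ\zeta_j$ maps $W$ univalently into $\C_{U_j}$.

\begin{proposition}\label{pr:pull}
For any $\theta,\epsilon\in(0,1)$ there is $L$, independent of $k$, with the
following property. Let $W$ be suitable and let $\psi:\D\to W$ be a Riemann map
with $\psi(0)=\xi$. Suppose that $\omega(h_j(\xi),U_j)\ge\theta$ for all $j$.
Then one of the following holds.
\begin{itemize}
\item[(i)] All the $h_j$ continue to $\psi((1-\epsilon)\D)$.
\item[(ii)] There are $j<n$, a critical point $c$ of $P_j$, and a simply
connected domain $W'$ with $\psi((1-\epsilon)\D)\subset W'\subset W$, such that
$h_{j+1},\dots,h_n$ continue to $W'$, $P_j(c)=h_{j+1}(w)$ for some $w$ within
hyperbolic distance $L$ of $\xi$ in $W'$, and
$$|c-\zeta_j(\xi)|\le L\,|\psi'(0)|\,|\zeta_j'(\xi)|.$$
\end{itemize}
\end{proposition}

\begin{proof}
Fix a small $\eta>0$. We construct suitable domains
$W=W_n\supset W_{n-1}\supset\cdots$ such that $h_j$ continues to $W_j$. Suppose
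that $W_{j+1}$ has been constructed. Let $\psi_{j+1}$ be its Riemann map with
$\psi_{j+1}(0)=\xi$ and $\psi_{j+1}'(0)>0$, and put $H=h_{j+1}\circ\psi_{j+1}$.
For each critical value $v$ of $P_j$ in $H(\D)$ let $u_v=H^{-1}(v)$. If
$\delta(u_v)\le\eta$, remove from $\D$ the radial slit from $u_v$ to the unit
circle. The remaining domain $\Delta$ is starlike, and it is symmetric if $W$
is.

Lift $H$ through $P_j$ along the radii of $\Delta$, starting from
$\zeta_j(\xi)$. If no lift meets a critical point, put
$W_j=\psi_{j+1}(\Delta)$ and go on. Otherwise stop.

The disc slit from $u$ has conformal radius $1-\delta(u)^2$ at $0$. By the
maximum principle for Green's functions, removing several slits lowers the
logarithm of the conformal radius by at most the sum of the separate losses. By
(\ref{eq:harnack}), $\delta(u_v)\le\omega(v,U_{j+1})/\theta$. There are at most
$2m$ critical values of the polynomials of Lemma~\ref{lm:nf}. So by
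(\ref{eq:sum}) the total loss over all steps is at most
$$
2\eta\sum_{j,v}\delta(u_v)\le 4\pi Nm\eta/\theta .
$$
A simply connected subdomain of $\D$ which contains $0$ and omits $u$ has
conformal radius at most $1-\delta(u)^2$. Hence, for $\eta$ small in terms of
$\theta$ and $\epsilon$, every $W_j$ contains $\psi((1-\epsilon)\D)$. If we
never stop, (i) holds.

If we stop at step $j$, the lift of a segment $[0,u_v]$ with $\delta(u_v)>\eta$
ends at a critical point $c$. Put $W'=W_{j+1}$ and $w=\psi_{j+1}(u_v)$. On this
segment Koebe's theorem gives
$|H-H(0)|\le C(\eta)|\psi'(0)||h_{j+1}'(\xi)|$. Now, for a polynomial $P$ of
degree at most $d$ and a continuum $X$ containing $a$ and $c$,
$$
|c-a|\,|P'(a)|\le C(d)\max_X|P-P(a)|.
$$
This follows from Lagrange interpolation at points of $X$ at distances
$i|c-a|/d$ from $a$, $i=0,\dots,d$. Applying it to the lifted segment, and
using $h_{j+1}=P_j\circ\zeta_j$, we get the last inequality in (ii).
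\end{proof}

\begin{proposition}\label{pr:notid}
The germ $R$ is not the identity.
\end{proposition}

\begin{proof}
Suppose that $h=\id$. Put $\Gamma_k=2\gamma/s\to\Gamma\in[1,\infty]$. Continue
all the $h_j$ along the real line as far as possible within
$(-\Gamma_k,\Gamma_k)$. For $x$ in the resulting interval, let $\varrho_k(x)$
be the largest radius, at most $\Gamma_k-|x|$, of a disc about $x$ to which
they all continue. Put $\varrho_k=0$ elsewhere. These functions are
$1$-Lipschitz and $\varrho_k(0)=1$, so we may assume that they converge to a
function $\varrho$. Let $I$ be the component of $\{\varrho>0\}$ containing $0$.
By the theorems of Koebe and Vitali, Lemma~\ref{lm:shadow} applies on a complex
neighbourhood of $I$, and $h_n^{-1}\circ h_0\to\id$ there.

If $\Gamma<\infty$ and $I=(-\Gamma,\Gamma)$, then $g^n$ is a diffeomorphism on
$[p-\gamma,p+\gamma]$ for large $k$. This contradicts Lemma~\ref{lm:three}(a).
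So we may assume that the right end $b$ of $I$ satisfies $b<\Gamma$ or
$b=\Gamma=\infty$. Since $\varrho(x)\le\min(b-x,1+x)$ for $0\le x<b$,
\begin{equation}\label{eq:div}
\int^b\frac{dx}{\varrho(x)}=\infty .
\end{equation}
Choose $b'\in[0,b)$ such that $4\varrho(x)<\Gamma-x$ on $(b',b)$, and let $I'$
be a compact subinterval of $(b',b)$.

For a critical point $c$ of $P_j$ and $x\in I'$ put
$$
\alpha_{j,c}=\frac{|\zeta_j'(x)|}{|\zeta_j(x)-c|},\qquad
\beta_{j,c}=\frac{|\zeta_j'(x)|\,|\mathrm{Im}\,c|}{|\zeta_j(x)-c|^2}
\le\alpha_{j,c},\qquad \alpha=\max_{j,c}\alpha_{j,c}.
$$
Apply Proposition~\ref{pr:pull} to $D(x,4\varrho_k(x))$ with
$\theta=\epsilon=1/2$. Alternative (i) is impossible, so
$\alpha\ge1/(4L\varrho_k(x))$.

At a real point $\zeta$ the Schwarzian derivative of a real polynomial
satisfies
$$
SP(\zeta)=-\sum_c\frac1{(\zeta-c)^2}
-\frac12\Bigl(\sum_c\frac1{\zeta-c}\Bigr)^2
\le\sum_c\Bigl(-\frac1{|\zeta-c|^2}+\frac{2(\mathrm{Im}\,c)^2}{|\zeta-c|^4}\Bigr),
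$$
where $c$ runs over the critical points with multiplicity. The chain rule gives
$-Sh_0=\sum_jSP_j(\zeta_j)(\zeta_j')^2$, and $Sh_0\to0$ on $I'$. Therefore
$$
\alpha^2\le\sum\alpha_{j,c}^2\le2\sum\beta_{j,c}^2+o(1)
\le2\alpha\sum\beta_{j,c}+o(1).
$$
As $\alpha$ is bounded below on $I'$, we get
$1/\varrho_k\le8L\sum\beta_{j,c}+o(1)$. But
$$
\int_{I'}\beta_{j,c}\,dx=\omega(c,\zeta_j(I'))\le\omega(c,\phi_j(U_j)).
$$
By (\ref{eq:sum}), $\int_{I'}dx/\varrho\le16\pi LNm$. This bound does not
depend on $I'$, which contradicts (\ref{eq:div}).
\end{proof}

\begin{lemma}\label{lm:isol}
For every integer $K\ge1$ there is $\kappa>0$ such that the following holds for
large $k$. Let $y$ be a periodic point of orientation preserving period $n'$
with $|y-p_i|\le\kappa s_i$ for some $1\le i\le n$. If $\lambda<1$, then
$y=p_i$. If $\lambda=1$ and $n'\le Kn$, then $n'=n$ and $|y-p_i|=o(s_i)$.
\end{lemma}

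\begin{proof}
By Lemma~\ref{lm:shadow} we can apply $g^{n-i}$ and assume $i=n$. If
$\lambda<1$ and $\kappa$ is small, $g^n$ contracts $[p-\kappa s,p+\kappa s]$.
If $\lambda=1$ and $\kappa$ is small, $g^{(2K+1)n}$ is a diffeomorphism on this
interval, and $n'=n$ by Lemma~\ref{lm:three}(b). Then $y$ is fixed by $g^n$,
while $0$ is an isolated fixed point of $R$.
\end{proof}

We now define the \emph{traps} of $\Or$. If $\lambda<1$ there is one trap, a
small disc about $0$. If $\lambda=1$, then $R(w)=w+aw^{\nu+1}+\cdots$ with
$a\ne0$ and $\nu\ge1$, by Proposition~\ref{pr:notid}. The traps are then $\nu$
small disjoint attracting petals, each mapped onto a right half-plane by its
Fatou coordinate \cite{Mi}. Each trap is forward invariant under $R$, and it is
either symmetric in $\R$ or disjoint from $\R$.

\begin{proposition}\label{pr:capture}
Let $W^0$ be a trap. Along a subsequence there are a marked value $v$, with a
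fixed label, and a time $j=j_k\in[1,n]$ with the following properties. Put
$z_t=G^t(v)$, $x_t=p_{j+t}$, and $\sigma_t=s_i$, where $1\le i\le n$ and
$i\equiv j+t\pmod n$.
\begin{itemize}
\item[(a)] The limits $w_a=\lim_k h_n^{-1}(z_{n-j+an})$ exist for all $a\ge0$.
For large $a$ we have $w_a\in W^0$ and $w_{a+1}=R(w_a)$.
\item[(b)] For every $\epsilon>0$ there is $A$ such that, for every $A'$ and
all large $k$, $|z_t-x_t|\le\epsilon\sigma_t$ whenever $An\le t\le A'n$.
\item[(c)] There is $C$ such that for large $k$, for $0\le t\le n$, and for
every periodic point $y$ of orientation preserving period less than $n$,
$$|z_t-x_t|\le C\sigma_t,\qquad|y-x_t|\ge\sigma_t/C,\qquad|y-z_t|\ge\sigma_t/C.$$
\end{itemize}
\end{proposition}

In this situation we say that the trap, and also $\Or$, \emph{captures} $v$ at
time $j$.

\begin{proof}
Fix a base point $\xi\in W^0$, real if $W^0$ is symmetric. Call a simply
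connected domain containing $W^0$ \emph{good} if all the $h_j$ continue to each
of its compact subsets for large $k$. The trap $W^0\subset\D$ is good. As long
as $W^i$ is good, define $W^{i+1}=h(W^i)\supset W^i$; when $\lambda=0$ put
$W^1=\C$ instead. By Lemma~\ref{lm:shadow}, $\tilde G$ converges on $W^{i+1}$
to a holomorphic extension $R:W^{i+1}\to W^i$. All points of these domains tend
to $0$ under iteration of $R$, so $R$ has no non-zero fixed point in them.

Each $W^i$ is symmetric or disjoint from $\R$. In the symmetric case, $h_n$
maps any compact subset of $W^i\cap\R$ into $U$ for large $k$. Indeed,
$\sqrt\gamma/s\to\infty$, so an end of $U$ at distance $O(s)$ from $p$ is a
point of $\Or$ at distance at least $s$, and it gives a non-zero fixed point of
$R$. Thus $W^i$ is exhausted by suitable domains.

We claim that some $W^i$ is not good. Otherwise their union is $\C$. This is
clear for $\lambda=0$. For $\lambda>0$, the linearising coordinate or the Fatou
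coordinate extends to a conformal map of the union onto $\C$, which again
forces the union to be $\C$. For $\lambda=1$ this is absurd, since $0$ does not
belong to any $W^i$. For $\lambda<1$ the maps $h_j$ continue to $2\D$, so
$s=2\gamma$. But $\Or$ has a point at distance between $\gamma/2$ and $\gamma$
from $p$, which gives a non-zero fixed point of $R$. The claim follows.

Take the first $W^i$ which is not good. Choose a suitable $W\Subset W^i$ and
$\epsilon$ so that alternative (i) of Proposition~\ref{pr:pull} fails along a
subsequence. The number $\theta$ is provided by (\ref{eq:harnack}), applied to
the $h_j$ on $\D$. So (ii) holds; denote the index in it by $j-1$. The critical
point $c$ is at distance $O(s_{j-1})=o(1)$ from $\phi_{j-1}(p_{j-1})$. Hence
$v=P_{j-1}(c)$ is a marked value. We have $v=h_j(w)$, where
$w\to w_0\in W^i$. By Koebe's theorem in $W'$, the maps $h_j,\dots,h_n$ satisfy
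the hypothesis of Lemma~\ref{lm:shadow} on a disc about $w_0$.

For $a\ge1$ the point $w_a=R^a(w_0)$ lies in the good domain $W^{i-1}$. So
Lemma~\ref{lm:shadow} gives, for each fixed $a\ge0$,
\begin{equation}\label{eq:follow}
z_t=h_l(w_a+o(1))\quad\text{if } j+t=an+l,\quad 1\le l\le n,\quad t\ge0.
\end{equation}
Since $w_a\to0$, this proves (a), (b) and the first inequality in (c). The
second inequality in (c) follows from Lemma~\ref{lm:isol}. If the third failed,
we would have $|y-z_t|=o(\sigma_t)$ along a subsequence. The later iterates of
$y$ would then also satisfy (\ref{eq:follow}). One of them would come within
$\kappa s$ of $p$, contrary to Lemma~\ref{lm:isol}.
\end{proof}

\section{Proof of Theorem \ref{thr:main}}\label{sec:proof}

We now consider several admissible sequences for the same maps $g_k$. Objects
related to a second sequence $\Or'$ carry primes. Orbits with zero multiplier
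are allowed again. Such an orbit contains a marked value $v$. We say that it
captures $v$, and we put $z_t=x_t=g^t(v)$ and $\lambda=0$.

Define the \emph{cluster} $Z$ of $\Or$ as follows. If $\lambda<1$, then
$Z=\{p\}$. If $\lambda=1$, then $Z$ is the set of fixed points of $g^n$ in
$[p-\kappa s,p+\kappa s]\cap\Nc$, with $\kappa$ small. These points are at
distance $o(s)$ from $p$, and their hull is a periodic interval. We say that
$\Or'$ is \emph{linked} to $\Or$ if it meets $Z$. The next lemma shows that
this relation is symmetric.

\begin{lemma}\label{lm:link}
If $\lambda=1$ and $p_i'\in Z$, where $1\le i\le n'$, then $n'=n$,
$\lambda'=1$, $s_i'\asymp s$, and $\Or$ meets $Z'$.
\end{lemma}

\begin{proof}
We have $Dg^n\to1$ uniformly at distance $o(s)$ from $p$. With
Lemma~\ref{lm:three}(b) this gives $n'=n$ and $\lambda'=1$. By
Lemma~\ref{lm:shadow}, $(h_i')^{-1}\circ g^n\circ h_i'\to R'$ in $C^1$ near
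$0$; here the prime refers to $\Or'$. If $s_i'=o(s)$, we would get $R'=\id$.
Hence $|p-p_i'|=o(s_i')$, and $g^{n-i}(p)\in Z'$. In the same way $s=o(s_i')$
would give $R=\id$.
\end{proof}

\begin{lemma}\label{lm:excl}
If $\Or$ and $\Or'$ capture the same marked value, they are linked. If their
multipliers are non-zero and the capture times are $j$ and $j'$, then $n=n'$
and $p'_{n+j'-j}\in Z$.
\end{lemma}

\begin{proof}
If both multipliers vanish, both orbits contain $v$ and so coincide. Suppose
next that neither vanishes and that $n\le n'\le Kn$ for a fixed $K$. By
Proposition~\ref{pr:capture}(b), for any $\epsilon$ there is a time $t$ with
$|x_t-x_t'|\le2\epsilon\max(\sigma_t,\sigma_t')$. Apply Lemma~\ref{lm:isol} to
the orbit with the larger scale, and then Lemma~\ref{lm:link}. We get $n=n'$
and $|x_t-x_t'|=o(\sigma_t)$, with $x_t=x_t'$ if $\lambda<1$. Iterating until
$x_t$ arrives at $p$ gives the assertion.

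Up to exchanging the orbits, it remains to exclude two cases, in both of which
$\Or$ has non-zero multiplier: $\Or'$ has zero multiplier, or $n'/n\to\infty$.
Take $t=n-j+an$ with $a$ fixed, so that $x_t=p$. We claim that for large $k$
\begin{equation}\label{eq:comp}
|x_t'-p|\asymp|z_t-p|,
\end{equation}
with constants independent of $a$. If $\Or'$ has zero multiplier, then
$x_t'=z_t$. Otherwise $t\le n'$, and Proposition~\ref{pr:capture}(c) for
$\Or'$, with $y=p$, shows that $|z_t-x_t'|$ is at most $C^2$ times each side of
(\ref{eq:comp}). This proves the claim.

Hence the real numbers $y_a=\lim_k(x_t'-p)/s$ satisfy $|y_a|\asymp|w_a|\to0$.
If $\lambda<1$, Lemma~\ref{lm:isol} gives $x_t'=p$ for large $a$. Then
$\Or'=\Or$, which is false in both cases. If $\lambda=1$, then for large $a$ we
have $y_a\ne0$ and $y_{a+1}=R(y_a)$. So $y_{a+1}$ lies strictly between $0$ and
$y_a$ for some large $a$. For large $k$, the map $g^n$ is then increasing on
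$[p,x_t']$ and moves $x_t'$ into the interior of this interval. This is
impossible, because $x_t'$ is periodic.
\end{proof}

Apply Proposition~\ref{pr:capture} to every trap of $\Or$, and let $\mu\ge1$ be
the number of different labels captured.

\begin{lemma}\label{lm:count}
For large $k$, at most $2\mu$ periodic orbits meet $Z$. At most $\mu$ of them
are non-repelling, and they all belong to one pack.
\end{lemma}

\begin{proof}
Only the case $\lambda=1$ needs an argument. Suppose that two different petals
capture the same marked value, at times $j$ and $j'$. Then $j\ne j'$, by
Proposition~\ref{pr:capture}(a). By Lemma~\ref{lm:excl}, $p_d\in Z$, where
$0<d<n$ and $d\equiv j'-j\pmod n$. By Lemmas \ref{lm:link} and \ref{lm:shadow},
$g^d$ is a diffeomorphism near $p$ which maps $Z$ monotonically into itself. If
it were increasing, it would fix the periodic point $p$, contrary to the
definition of $n$. So it is decreasing, and the same argument applied to
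$g^{2d}$ gives $2d=n$. In particular, three petals cannot capture the same
value. Thus there are two possibilities:
\begin{itemize}
\item $\nu\le\mu$;
\item $\nu\le2\mu$, and $g^{n/2}$ is an order reversing involution of $Z$.
\end{itemize}

In both cases $\nu+1\le2m+1\le r$. By $C^r$ convergence and Rolle's theorem,
$g^n-\id$ has at most $\nu+1$ zeros in $Z$, counted with multiplicity. If $Z$
has exactly $\nu+1\ge2$ points, they are simple zeros at which the derivative
alternates in sign, so one of them is repelling. Hence $Z$ has at most $\nu+1$
points, and at most $\nu$ of them are non-repelling.

In the first case this gives at most $\mu+1\le2\mu$ orbits, at most $\mu$ of
them non-repelling. In the second case all points of $Z$ but at most one are
paired by $g^{n/2}$. This gives at most $\lceil(\nu+1)/2\rceil\le\mu+1$ orbits,
and at most $\lceil\nu/2\rceil\le\mu$ non-repelling ones. All of them meet the
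hull of $Z$, so they belong to one pack.
\end{proof}

Suppose now that Theorem~\ref{thr:main} is false. Then there are maps
$g_k\to f$, not circle diffeomorphisms, and a finite family of admissible
sequences of distinct orbits, of one of three kinds: $m+1$ non-repelling
orbits, $2m+1$ orbits, or $m+1$ orbits in different packs. Pass to a
subsequence along which all the constructions above apply and each pair of
sequences is linked for all $k$ or for none. Choose a maximal subfamily of
pairwise unlinked sequences. Every orbit of the family meets the cluster of a
chosen one. By Lemma~\ref{lm:excl}, the chosen sequences capture disjoint sets
of labels, so their numbers $\mu$ add up to at most $m$. By
Lemma~\ref{lm:count}, the family has at most $2m$ orbits, in at most $m$ packs,
and at most $m$ of them are non-repelling. This contradiction proves the
theorem. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
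By \cite{MMS} the attracting orbits of $f$ have bounded periods. As there are
no neutral orbits, they are finite in number. Choose a neighbourhood $V$ of
them so small that, for $g$ near $f$, the only periodic orbits of $g$ meeting
$V$ are their continuations. Theorem~\ref{thr:main} gives the result unless $g$
is a circle diffeomorphism.

If circle diffeomorphisms accumulate on $f$, then $f$ is a homeomorphism. By
assumption it has a periodic orbit, and this orbit is hyperbolic and persists.
So all periodic orbits of a nearby diffeomorphism have bounded period, and
therefore they are continuations of those of $f$.
\end{proof}

\section{Proof of Theorem \ref{thr:ex}}

Let $\ell=m+1$ and $\Lambda=5/2$. Choose a smooth convex function $u$ on
$[0,\infty)$ with $u(x)=ax^\ell$ near $0$, where $a>0$, and
$u(x)=\Lambda x-1/4$ for $x\ge1/8$.

If $\ell$ is even, define $f$ on $[0,1]$ by $f(\frac12+x)=1-u(|x|)$. If $\ell$
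is odd, extend $u$ as an odd function and define $f$ on $\R/\mathbb Z$ by
$f(\frac12+x)=-u(x)$ for $|x|\le1/2$; this is a smooth map of degree $-2$. In
both cases $f$ is affine with slope $\pm\Lambda$ outside $I=(3/8,5/8)$, and the
critical point $1/2$ is eventually mapped to the repelling fixed point $0$.

If $\frac12+x\in I$, $x\ne0$, first returns to $I$ at time $n+1$, then
$\Lambda^nu(|x|)\ge3/8$. By convexity, the derivative of this return has
modulus
$$
\Lambda^nu'(|x|)\ge\frac38\,\frac{u'(|x|)}{u(|x|)}\ge\frac3{8|x|}\ge3 .
$$
So all periodic orbits of $f$ are repelling.

\underline{Claim.} Let $Q$ be a real polynomial of degree $\ell$ and let $X$ be
a compact interval. There are maps $g$ arbitrarily $C^\infty$ close to $f$ for
which a return map near $1/2$ is affinely conjugate to $Q$ on $X$.

Put $y_n=1-\frac12\Lambda^{-n}$ if $\ell$ is even, and
$y_n=\frac12(-\Lambda)^{-n}$ if $\ell$ is odd. The map $f^n$ sends a
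neighbourhood of $y_n$ affinely onto $I$, with $f^n(y_n)=1/2$, without visiting
$I$ earlier. Its slope $\tau_n$ is $-\Lambda^n$ or $(-\Lambda)^n$ respectively.
Choose a real $t$ such that $-a\tau_nt^{\ell-1}$ is the leading coefficient of
$Q$; for odd $\ell$ this fixes the parity of $n$. Near $1/2$ put
$$
g(\tfrac12+x)=y_n+\tau_n^{-1}\,t\,Q(x/t).
$$
The leading term is $-ax^\ell$, and the lower terms coming from $Q$ have
coefficients $O(t)$. So, gluing to $f$ with a fixed cut-off function, we get
$g\to f$ in $C^\infty$ as $n\to\infty$. For even $\ell$ the map $g$ preserves
$[0,1]$, since $1-y_n\asymp|t|^{\ell-1}$ while the second term is at most
$O(|t|^\ell)$. Finally $g^{n+1}(\frac12+tz)=\frac12+tQ(z)$ for $z\in X$. The
claim is proved. For fixed $n$, every small perturbation of $Q$ supported in
$X$ is realised by a small perturbation of $g$.

(a) Let $Q$ be the Chebyshev polynomial of degree $\ell$. It has $m$ quadratic
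critical points $c_i\in(-1,1)$, with critical values $\pm1$. Using the two
outer laps of $Q$ we find preimages of $c_i$, of orders $q\to\infty$, which
converge to $Q(c_i)$. Their orbits avoid a fixed neighbourhood of the critical
set until they arrive at $c_i$. The corresponding inverse branches contract a
neighbourhood of $c_i$ exponentially, with bounded distortion.

Add a small constant to $Q$ near $c_i$. As $q\to\infty$, the rescaled return
map of time $q+1$ converges to $z\mapsto z^2+\tau$, and any $\tau$ can be
obtained with constants tending to $0$. For $\tau$ slightly less than $1/4$
there are two fixed points, with multipliers $1\pm\sqrt{1-4\tau}$, which bound
a periodic interval. The perturbations for different $i$ do not interfere.
Choosing different times $q$ for different $i$ gives $m$ different packs.

(b) We need $Q$ with $Q(0)=0$, $Q'(0)=-1$ and
$Q\circ Q(z)=z+O(z^{2m+1})$; such degenerate fixed points of polynomials are
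studied in \cite{CGM}. For odd $m$ take $Q(z)=-z+z^{m+1}$. For $m=2d$ with $d$
odd take
$$
Q(z)=-z+z^{d+1}-\tfrac{d+1}2z^{2d+1}.
$$
In the second case all exponents in $Q\circ Q$ are congruent to $1$ modulo $d$,
and the terms of degrees $d+1$ and $2d+1$ cancel. Since $Q\circ Q$ commutes
with $Q$, its first non-linear term has odd degree. So the term of degree
$3d+1$ vanishes too.

In the local coordinate $y=(z-Q(z))/2$ the map $Q$ becomes
$y\mapsto-y+O(y^{2m+1})$. Cutting off the remainder on an
$\epsilon$-neighbourhood of $0$ changes the map by $O(\epsilon)$ in $C^{2m}$
and makes it equal to $y\mapsto-y$ near $0$. Now add a small multiple of
$e^{-1/y^2}\sin(1/y)$ for small $y>0$. This creates infinitely many attracting
orbits of period two. \qed

\section{Appendix}

\underline{Proof of Lemma \ref{lm:nf}.}
For $C^\infty$ maps a normal form of this kind is used in \cite{K13}. To lose
few derivatives we combine interpolation with the substitution from Tougeron's
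implicit function theorem \cite{To}. Let $c=0$, and note that $r\ge2\ell-1$.
Let $T$ be the Taylor polynomial of $f$ at $0$ of degree $2\ell-1$, and let
$\alpha,\beta$ be its coefficients of degrees $2\ell-2$ and $2\ell-1$.

For nodes $-\delta\le x_1\le\dots\le x_{\ell-1}\le\delta$ put
$\Pi(x)=\prod(x-x_i)$. Let $X$ be the list of the nodes, each taken twice, and
let $H$ be the Hermite interpolant of $g$ at $X$. Define
$$
P=H+(\alpha+\beta x)\Pi^2 .
$$
When $g=f$, Newton's formula gives $P-T=O(\delta^{2\ell-1})$ on $D(0,2\delta)$,
uniformly in the nodes. So for small $\delta$, and $g$ close enough to $f$,
Rouch\'e's theorem shows that $P'$ has exactly $\ell-1$ zeros $c_i$ in
$D(0,\delta)$. Their ordered real parts depend continuously on the nodes. By
Brouwer's theorem we can choose the nodes so that $x_i=\mathrm{Re}\,c_i$. Let
$\delta=\delta_k\to0$ slowly. Then $P\to T$, and on a fixed neighbourhood of
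$0$ we have $P'=U\prod(x-c_i)$, where the polynomials $U$ converge and are
bounded away from zero.

In terms of divided differences,
$$
g-P=e\,\Pi^2,\qquad e(x)=g[X,x]-\alpha-\beta x,\qquad e'(x)=g[X,x,x]-\beta .
$$
So $e$ is $C^1$, and it is $C^2$ off the nodes. For each $i$, the function
$\frac12(x-x_i)e''(x)$ is the difference of two divided differences of $g$ of
order $2\ell-1$, which coincide at $x=x_i$. Consequently $\Pi e''$ tends to $0$
at the nodes, and $e$, $e'$, $\Pi e''$ all tend to $0$ as $k\to\infty$ and
$x\to0$.

Put $B=(\Pi/P')^2$. The real $c_i$ cancel in this quotient, so $B$ is smooth on
the real line near $0$. Since $|x-x_i|\le|x-c_i|$, we have $B=O(1)$ and
$P'B=O(|\Pi|)$. If all $c_i$ are real, the derivatives of $B$ are bounded.
Otherwise let $d$ be the distance from $x$ to the nearest non-real $c_i$. Then
$B'=O(d^{-1})$ and $B''=O(d^{-2})$. As non-real zeros come in conjugate pairs,
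$P'=O(d^2)$ and $P''=O(d)$. In both cases it follows for $E=eB=(g-P)/(P')^2$
that
\begin{equation}\label{eq:E}
E,\quad P'E',\quad P''E',\quad P'(E')^2,\quad P'E''\ \longrightarrow\ 0
\qquad\text{as }k\to\infty,\ x\to0 .
\end{equation}
Moreover, for fixed $k$ these functions extend continuously to the nodes.

We look for $\phi$ in the form $\phi(x)=x+P'(x)w$. The equation $P\circ\phi=g$
follows from
$$
w+w^2A(x,P'(x)w)=E(x),\qquad A(x,t)=\frac{P(x+t)-P(x)-tP'(x)}{t^2}.
$$
By the implicit function theorem, $w=\Theta(x,E(x))$. The functions $\Theta$
are analytic and convergent on a fixed neighbourhood of $(0,0)$, and
$\Theta(x,0)=0$. Thus $\phi$ is defined on a fixed neighbourhood of $0$.

Differentiating twice, we see that $\phi'-1$ and $\phi''$ are linear
combinations of the functions in (\ref{eq:E}) with bounded continuous
coefficients. Hence $\phi$ is $C^2$, and $\phi'\to1$, $\phi''\to0$ as
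$k\to\infty$ and $x\to0$. The same construction applies to $f$, with all nodes
at $0$. Away from $0$, the functions $E$ converge locally in $C^2$ to the
corresponding function for $f$. Therefore the maps $\phi$ converge in $C^2$,
and their limit is a diffeomorphism near $0$. It remains to take $J$ small.
\qed

\end{document}
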